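\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{Convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\DA}{\Der^{\mathrm b}_{\mathrm{coh}}(A)}
\newcommand{\DX}{\Der^{\mathrm b}_{\R\text{-}\mathrm c}(A_X)}
\newcommand{\pD}[2]{{}^{#1}\Der^{#2}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
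\newcommand{\rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\ltens}{\otimes^{\mathrm L}}
\newcommand{\tone}{\xrightarrow{+1}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Existence and uniqueness of the self-dual t-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every duality of the derived category of $\R$-constructible
sheaves over any commutative Noetherian ring admits exactly one local
self-dual generalized t-structure, and we extend this to coherent rings.
We also classify the bounded local t-structures and give optimal microlocal
estimates on real manifolds.
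\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a subanalytic space and let $A$ be a commutative coherent ring,
for instance a Noetherian ring. We write $\DX$ for the category of bounded
complexes of sheaves of $A$-modules whose cohomology sheaves are
$\R$-constructible with finitely presented stalks. For $A$ Noetherian and
regular, Kashiwara \cite[Theorem 5.5]{K15} constructed on this category a
generalized t-structure, indexed by the half-integers, which is self-dual
under Verdier duality. His theorem does not apply to singular rings such as
$\Z/4\Z$, and it does not say whether there are other self-dual t-structures.
In this paper we remove the regularity, allow an arbitrary duality, and prove
uniqueness.

By a \emph{duality} we mean an $A$-linear triangulated anti-equivalence $\tE$
of $\DX$ which preserves supports in $X$. It need not be involutive or given
by a kernel. A t-structure $(\T^{\le c},\T^{\ge c})_{c\in\R}$ is \emph{local}
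if $K\mapsto K_U$ preserves every $\T^{\le c}$ for every open subanalytic
subset $U$.

\begin{mainthm}
Let $A$ be any commutative Noetherian ring and $\tE$ any duality of $\DX$.
Then exactly one local t-structure on $\DX$ is self-dual with respect to
$\tE$. It is given by
\[
\T^{\le c}=\{K\mid H^i\rhom(K,\tE K)=0\text{ for }i<-2c\},\qquad
\T^{\ge c}=\tE(\T^{\le -c}).
\]
The same holds for any commutative coherent ring $A$, provided that $X$ is
not compact or that $\tE$ has finite amplitude at every prime.
\end{mainthm}

As an illustration, take for $A$ a field and for $\tE$ the Verdier dual
$\tD$. Then $\rhom(K,\tD K)\simeq\tD(K\otimes K)$, and the condition defining
$\T^{\le c}$ becomes $\dim\Supp H^i(K)\le 2(c-i)$ for all $i$. This is
Kashiwara's definition. Uniqueness fails without locality, even for $X=\R$
(Example~\ref{ex:nonlocal}). We also determine the Noetherian rings for which
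a duality exists (Proposition~\ref{prop:duality}).

The Main Theorem rests on a classification of all bounded local t-structures
(Theorem~\ref{th:class}). They correspond bijectively to perversity functions
on $\wt X\times\Spec A$, where $\wt X$ is a space of ultrafilters of
subanalytic sets.

On a complex manifold, the self-dual t-structure of a $\C$-constructible
complex can be read off from its microlocal types \cite[Theorem 6.2]{K15}.
We show that no such characterization exists on a real manifold of dimension
$n>0$, and we find the best substitute. Let $\deg K$ be the least $c$ with
$K\in\T^{\le c}$, and let $\deg_\mu K$ be the corresponding bound for the
types. Then
\[
\deg K-\tfrac12\max(n-3,0)\le\deg_\mu K\le\deg K+\tfrac n2,
\]
and both inequalities are sharp on $\R^n$ for every $n$
(Theorem~\ref{th:micro}).

Let us compare these results with earlier work. Generalized t-structures come
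from Bridgeland's slicings \cite{B07}. Over a field, D'Agnolo and Kashiwara
\cite{DK15} constructed them for perversities which depend only on the
dimension. Perverse coherent t-structures on a Noetherian scheme with a
dualizing complex are due to Deligne and Arinkin--Bezrukavnikov \cite{AB10};
see also \cite{K04}. For a Noetherian ring with a dualizing complex and for
the Verdier dual, the existence part of the Main Theorem could be obtained by
combining their result with the gluing argument of \cite{K15}. We borrow from
\cite{AB10} the device of truncating, dualizing and truncating again.

When $X$ is a point and $A$ is Noetherian with a dualizing complex, the
ordinary t-structures were classified in \cite[Theorem 6.9]{AJS10}. This was
extended to CM-excellent rings in \cite{T23}, and to Noetherian algebraic
spaces with a dualizing complex in \cite{L26}. Over an arbitrary commutative
ring, Hrbek \cite{H20} classified the compactly generated t-structures on the
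unbounded derived category. Gallauer \cite{G21} used the constructible
topology to classify thick tensor ideals of constructible sheaves. To our
knowledge, the uniqueness, the classification for $\dim X>0$, the case of
non-Noetherian rings and the real microlocal estimates are new.

One case remains open: $X$ compact, $A$ coherent but not Noetherian, and
$\tE$ of infinite amplitude at some prime. Our induction need not terminate
there.

The plan is as follows. Section~\ref{sec:local} introduces local
t-structures. Section~\ref{sec:ring} treats complexes of modules over a
coherent ring. The classification is proved in Section~\ref{sec:class}, and
the Main Theorem in Section~\ref{sec:selfdual}. Section~\ref{sec:micro}
contains the microlocal estimates.

\begin{Convention}
The ring $A$ is non-zero, commutative and coherent. The space $X$ is
non-empty, Hausdorff, locally compact, countable at infinity and
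finite-dimensional. Triangulations are subanalytic and locally finite, and
simplices are open. We use freely the existence of a triangulation compatible
with a given locally finite family of subanalytic sets
(cf.\ \cite[\S 8.2 and Exercise IX.2]{KS90}). For a complex $C$, we write
$\inf C$ and $\sup C$ for the infimum and supremum of $\{i\mid H^iC\ne0\}$.
For classes of objects $\U$ and $\V$, we write $\U*\V$ for the class of
objects $K$ admitting a distinguished triangle $K'\to K\to K''\tone$ with
$K'\in\U$ and $K''\in\V$. This operation is associative.
\end{Convention}

\section{Local t-structure}\label{sec:local}

Consider two families $(\T^{\le c})_{c\in\R}$ and $(\T^{\ge c})_{c\in\R}$ of
strictly full subcategories of a triangulated category $\T$. Put
$\T^{<c}=\bigcup_{b<c}\T^{\le b}$ and $\T^{>c}=\bigcup_{b>c}\T^{\ge b}$.
Following \cite[Definition 1.2]{K15}, we call these families a
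\emph{t-structure} if, for all $c$,
\begin{enumerate}[{\rm(a)}]
\item $\T^{\le c}=\bigcap_{b>c}\T^{\le b}$ and
$\T^{\ge c}=\bigcap_{b<c}\T^{\ge b}$,
\item $\T^{\le c+1}=\T^{\le c}[-1]$ and $\T^{\ge c+1}=\T^{\ge c}[-1]$,
\item $\Hom(\T^{\le c},\T^{\ge b})=0$ for $b>c$,
\item $\T=\T^{\le c}*\T^{>c}=\T^{<c}*\T^{\ge c}$.
\end{enumerate}
The categories $\T^{\le c}$ and $\T^{>c}$ are then orthogonal complements of
each other, and so are $\T^{<c}$ and $\T^{\ge c}$. Consequently,
\begin{equation}\label{eq:max}
\parbox{0.85\textwidth}{if two families satisfying (c) contain the
corresponding members of a t-structure, then they coincide with it.}
\end{equation}
A t-structure is \emph{bounded} if every object lies in some
$\T^{\ge a}\cap\T^{\le b}$. It is \emph{self-dual} with respect to a
triangulated anti-equivalence $\tE$ if $\tE(\T^{\le c})=\T^{\ge -c}$ for all
$c$. By orthogonality, we then have $\tE(\T^{\ge c})=\T^{\le -c}$ as well.

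Locality, as defined in the Introduction, is the condition under which a
t-structure is obtained by gluing \cite[1.4.12]{BBD82}. It holds whenever the
open subanalytic subsets carry t-structures for which restriction is exact.
The next lemma has an analogue for tensor t-structures in \cite{HHL26}.

\begin{lemma}\label{lem:local}
A t-structure on $\DX$ is local if and only if $\inf\rhom(K,L)\ge b-a$ for
all $a,b\in\R$, $K\in\T^{\le a}$ and $L\in\T^{\ge b}$.
\end{lemma}

\begin{proof}
We have $\Hom(K_U,L[i])\simeq H^i(U;\rhom(K,L))$. If the t-structure is
local, this group vanishes for $i<b-a$. The open subanalytic subsets form a
basis, so the inequality follows. Conversely, the inequality gives
$\Hom(K_U,\T^{>a})=0$, and hence $K_U\in\T^{\le a}$.
\end{proof}

\section{Truncations over a coherent ring}\label{sec:ring}

Let $\DA$ be the category of bounded complexes of $A$-modules with finitely
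presented cohomologies, and define $\Der^\pm_{\mathrm{coh}}(A)$ likewise. An
object $T$ of $\Der^-_{\mathrm{coh}}(A)$ has a resolution by finite free
modules. Hence $\RHom(T,-)$ preserves $\Der^+_{\mathrm{coh}}(A)$ and commutes
with localization on it. We put $s_\fp(T)=\sup T_\fp$ for $\fp\in\Spec A$.
Nakayama's lemma gives
\begin{equation}\label{eq:nak}
s_\fp(T\ltens T')=s_\fp(T)+s_\fp(T').
\end{equation}

The support of an object of $\DA$ has the form $V(I)$ with $I$ finitely
generated. We give $\Spec A$ the \emph{dual topology}, in which these sets
$V(I)$ form a basis of \emph{open} sets. We shall also use the finer
\emph{constructible topology}, which is compact and in which these sets are
both open and closed \cite{Ho69}. In particular, each of them is
quasi-compact in the dual topology. A function $q\colon\Spec A\to\Z$ is lower
semicontinuous if every set $\{q\ge a\}$ is open in the dual topology.

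\begin{definition}\label{def:dualizing}
Let $R\in\DA$ and put $M^\vee=\RHom(M,R)$. We call $R$ a \emph{dualizing
complex} if
\begin{enumerate}[{\rm(i)}]
\item $M^\vee\in\DA$ for all $M\in\DA$, and $A\to R^\vee$ is an isomorphism,
\item for each prime $\fp$, the following number is finite:
\[
\delta(\fp)=\sup\{s_\fp(N^\vee)\mid N\text{ a finitely presented $A$-module}\}.
\]
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:noeth}
Suppose that $A$ is Noetherian. Then $\delta(\fp)$ is the injective dimension
of $R_\fp$, which is detected by the groups $\Ext^i(A/\fp,R)_\fp$. So (ii)
follows from (i). The function $\delta$ is bounded exactly when $R$ is a
dualizing complex in Grothendieck's sense. If $A$ is regular, one can take
$R=A$, and $\delta(\fp)$ is the height of $\fp$.

Non-Noetherian examples include all valuation rings and the ring of all
algebraic integers. For these, $R=A$ is dualizing and $\delta\le1$.
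\end{remark}

We fix a dualizing complex $R$ for the rest of this section. The function
$\delta$ is lower semicontinuous and bounded below by $\inf R$. By
d\'evissage, for $M\in\DA$ we have
\begin{equation}\label{eq:amp}
s_\fp(M^\vee)\le\delta(\fp)-\inf M_\fp,\qquad \inf M^\vee\ge\inf R-\sup M.
\end{equation}
The second inequality also holds for complexes which are only bounded above.

\begin{lemma}
For $M\in\DA$, the morphism $M\to M^{\vee\vee}$ is an isomorphism. In
particular, $\Supp M^\vee=\Supp M$.
\end{lemma}

\begin{proof}
This holds for perfect complexes by (i). For any $k$, choose a perfect $P$
and a morphism $P\to M$ whose cone $Q$ satisfies $\sup Q\le-k$. The morphisms
$M\to M^{\vee\vee}$ and $Q\to Q^{\vee\vee}$ have isomorphic cones, and
$s_\fp(Q^{\vee\vee})\le\delta(\fp)-\inf R-k$ by \eqref{eq:amp}. Letting $k$
tend to infinity, we see that the cone vanishes at every $\fp$.
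\end{proof}

For Noetherian rings, the following is a standard formula of depth theory.

\begin{prop}\label{prop:depth}
For $T\in\Der^-_{\mathrm{coh}}(A)$ we have
$\inf T^\vee=\inf_\fp\bigl(\delta(\fp)-s_\fp(T)\bigr)$.
\end{prop}

\begin{proof}
Let $e\le\inf T^\vee$ be an integer. For $k\gg0$ we have
$\inf(\tau^{<-k}T)^\vee\ge e$, and hence $\inf(\tau^{\ge-k}T)^\vee\ge e$.
Biduality and \eqref{eq:amp} give $s_\fp(\tau^{\ge-k}T)\le\delta(\fp)-e$ for
all large $k$. This proves the inequality $\le$.

For the opposite inequality, we may assume that $e=\inf T^\vee$ is finite.
Put $Q=H^e(T^\vee)$, and let $\fp$ be a minimal prime of $\Supp Q$. Choose a
finitely presented module $N$ such that $P=H^{\delta(\fp)}(N^\vee)$ satisfies
$P_\fp\ne0$.

The entries of a minimal presentation matrix of $P_\fp$ generate a proper,
finitely generated ideal $J$ of $A_\fp$, and $A_\fp/J$ is a quotient of
$P_\fp$. By the minimality of $\fp$, a power of $J$ annihilates $Q_\fp$.
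Therefore
\[
H^{e-\delta(\fp)}\RHom(N^\vee,T^\vee)_\fp\simeq\Hom(P_\fp,Q_\fp)\ne0.
\]
On the other hand,
$\RHom(N^\vee,T^\vee)\simeq\RHom(T,N^{\vee\vee})\simeq\RHom(T,N)$, whose
localization at $\fp$ lies in degrees $\ge-s_\fp(T)$. Thus
$e\ge\delta(\fp)-s_\fp(T)$.
\end{proof}

Now let $q\colon\Spec A\to\Z$ be such that $q$ and $\delta-q$ are both lower
semicontinuous. The function $q'=\delta-q-1$ has the same property. Set
\[
\U_q=\{M\in\DA\mid s_\fp(M)\le q(\fp)\text{ for all }\fp\},\qquad
\V_q=\{M\mid M^\vee\in\U_{q'}\}.
\]
Both classes are stable under extensions.

\begin{lemma}\label{lem:approx}
Let $Z$ be the support of an object of $\DA$. Assume that $\delta\ge r$ on
$Z$, and put $Z_0=Z\cap\{\delta=r\}$. For every $M\in\DA$ supported in $Z$,
there is an $M'$ supported in $Z$ such that $M\in\U_q*\{M'\}$ and
$M'_\fp\simeq\tau^{>q(\fp)}M_\fp$ for all $\fp\in Z_0$.
\end{lemma}

\begin{proof}
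By induction on $a\in\Z$, we construct $M^a$ supported in $Z$ such that
\[
M\in\U_q*\{M^a\},\qquad
M^a_\fp\simeq\tau^{>\min(a,q(\fp))}M_\fp\quad(\fp\in Z_0).
\]
For $a<\inf M$ we take $M^a=M$. For $a\ge\sup M$ we shall obtain the required
$M'$.

Suppose that $M^{a-1}$ has been constructed, and consider
\[
Y=Z_0\cap\{q\ge a\}=Z\cap\{\delta\le r\}\cap\{\delta-q\le r-a\}.
\]
The last two sets are closed in the dual topology. Hence $Y$ is compact in
the constructible topology, and it is stable under generization within $Z$.
Since $\{q\ge a\}$ is open, compactness gives a finitely generated ideal $I$
with $Y\subset V(I)\subset\{q\ge a\}$.

For $\fp\in Y$, the support of $H^a(M)_\fp$ consists of generizations of
$\fp$ in $Z$, so it lies in $V(I)$. Hence $(I^nH^a(M))_\fp=0$ for some $n$.
This condition on $\fp$ is Zariski open, so one $n$ works for all $\fp\in Y$.
We replace $I$ with $I^n$.

Let $M^a$ be the cone of the natural morphism
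\[
E=\tau^{\le a}\RHom(A/I,M^{a-1})\longrightarrow M^{a-1}.
\]
The object $E$ lies in $\DA$ and is supported in $Z\cap V(I)$. Hence
$E\in\U_q$. If $\fp\in Y$, then $M^{a-1}_\fp\simeq\tau^{\ge a}M_\fp$, and the
morphism identifies $E_\fp$ with $H^a(M)_\fp[-a]$. If $\fp\in Z_0\setminus Y$,
then $q(\fp)<a$ and $E_\fp=0$. In both cases $M^a_\fp$ has the stated form.
\end{proof}

\begin{prop}\label{prop:trunc}
We have $\DA=\U_q*\V_q$.
\end{prop}

\begin{proof}
Let $M\ne0$, and put $Z=\Supp M$ and $r=\min_Z\delta$. Let $M'$ be given by
Lemma~\ref{lem:approx}. By \eqref{eq:amp}, we have
$s_\fp(M'^\vee)\le q'(\fp)$ for $\fp\in Z_0$. So the same lemma, applied to
$q'$ and $M'^\vee$, gives $M'^\vee\in\U_{q'}*\{N\}$ with
$\Supp N\subset Z\setminus Z_0$. Dualizing, we get
\[
M\in\U_q*\{N^\vee\}*\V_q.
\]
We repeat the construction with $N^\vee$ in place of $M$, and so on. If the
process never reached the zero object, the successive supports would form a
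decreasing sequence of non-empty compact sets in the constructible topology,
on which the minimum of $\delta$ tends to infinity. At a common point,
$\delta$ would be infinite. This contradicts
Definition~\ref{def:dualizing}~(ii).
\end{proof}

\section{Classification of local t-structures}\label{sec:class}

In this section $R$ is a dualizing complex, and we assume that
\begin{equation}\label{eq:hyp}
X\text{ is compact or }\delta\text{ is bounded.}
\end{equation}

\subsection{Verdier duality}
Let $a_X\colon X\to\mathrm{pt}$ be the projection, and put
$\tD K=\rhom(K,a_X^!R)$. We recall the usual properties of this functor.

A triangulation is \emph{adapted} to $K$ if the cohomologies of $K$ are
constant on its simplices. In this case $K|_\sigma$ is a constant complex for
each simplex $\sigma$, since $\sigma$ is contractible. Let
$i_\sigma\colon\sigma\to X$ be the inclusion and $d=\dim\sigma$. From
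$i_\sigma^!a_X^!R\simeq R_\sigma[d]$ we get
\[
\tD(M_\sigma)\simeq(M^\vee)_{\bar\sigma}[d]\qquad(M\in\DA).
\]
Filtering $K$ by skeleta, we see that $\tD K$ is constructible, with the same
adapted triangulation. It is bounded by \eqref{eq:amp} and \eqref{eq:hyp}.

As in \cite[Proposition 3.4.3]{KS90}, the isomorphisms
$(\tD K)_x\simeq(\rsect_{\{x\}}K)_x^\vee$ and
$(\rsect_{\{x\}}\tD K)_x\simeq(K_x)^\vee$ reduce biduality for $\tD$ to
biduality in $\DA$. Thus $\tD$ is a duality of $\DX$, and
$\rhom(\tD L,\tD K)\simeq\rhom(K,L)$. Moreover $i_\sigma^!K$ is constant, and
\begin{equation}\label{eq:costalk}
(\tD K)_x\simeq\bigl((i_\sigma^!K)_x\bigr)^\vee[d]\quad(x\in\sigma),\qquad
\tD(M_{\bar\sigma})\simeq(M^\vee)_\sigma[d].
\end{equation}

\subsection{Perversities}
Let $\wt X$ be the set of those ultrafilters in the Boolean algebra of
subanalytic subsets of $X$ which have a relatively compact member. The sets
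$\wt S=\{\xi\mid S\in\xi\}$ form a basis of a topology, and $\wt S$ is
compact when $S$ is relatively compact. Given a triangulation, each $\xi$
contains exactly one simplex.

Put $\dim\xi=\min\{\dim S\mid S\in\xi\}$. Every subanalytic set of dimension
$d$ belongs to some $\xi$ of dimension $d$, because it is not a finite union
of subanalytic sets of smaller dimension.

We give $X_A=\wt X\times\Spec A$ the product topology, using the dual
topology on $\Spec A$. A \emph{box} is a set $\wt S\times V(I)$ with $S$
subanalytic and relatively compact and $I$ finitely generated. The boxes are
quasi-compact and form a basis.

For $z=(\xi,\fp)\in X_A$ and $K\in\DX$, set
\[
\delta(z)=\delta(\fp)-\dim\xi,\qquad s_z(K)=s_\fp(K_x),
\]
where $x$ is a point of the simplex $\sigma\in\xi$ of a triangulation adapted
to $K$. This does not depend on the choices. The set $|H^iK|$ of those $z$
for which $H^i(K_x)_\fp\ne0$ is a union of boxes, locally finite over $X$.
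Every $z$ is a point of local minimum of $\delta$ and of $s_\bullet(K)$.

\begin{prop}\label{prop:key}
For $K,L\in\DX$ we have
\[
\inf\rhom(K,\tD L)=\inf_{z\in X_A}\bigl(\delta(z)-s_z(K)-s_z(L)\bigr).
\]
\end{prop}

\begin{proof}
Put $G=\rhom(K,\tD L)$, and choose a triangulation adapted to $K$ and $L$.
The functors $i_\sigma^!$ and $\mathrm Ri_{\sigma*}$ are left exact, and $G$
is a finite iterated extension of the complexes
$\prod_{\dim\sigma=d}\mathrm Ri_{\sigma*}i_\sigma^!G$. Hence
$\inf G=\inf_\sigma\inf(i_\sigma^!G)$.

Now $i_\sigma^!G\simeq\rhom(i_\sigma^{-1}K,i_\sigma^!\tD L)$ is constant with
stalk $(K_x\ltens L_x)^\vee[\dim\sigma]$. By Proposition~\ref{prop:depth} and
\eqref{eq:nak},
\[
\inf(i_\sigma^!G)=\inf_\fp\bigl(\delta(\fp)-\dim\sigma-s_\fp(K_x)-s_\fp(L_x)\bigr).
\]
It remains to note that $\dim\sigma=\max\{\dim\xi\mid\xi\in\wt\sigma\}$.
\end{proof}

\begin{definition}
For $p\colon X_A\to\R$, put $p^*=\delta-p$. We call $p$ a \emph{perversity}
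if
\begin{enumerate}[{\rm(P1)}]
\item every point of $X_A$ is a point of local minimum of both $p$ and $p^*$,
\item there is a compact subanalytic $C\subset X$ such that $p$ takes only
finitely many values outside $\wt C\times\Spec A$.
\end{enumerate}
\end{definition}

Condition (P2) is vacuous when $X$ is compact. By \eqref{eq:hyp}, $p^*$ is a
perversity whenever $p$ is. For any function $p$ we set
\begin{align*}
\pD p{\le c}&=\{K\in\DX\mid s_z(K)\le c+p(z)\text{ for all }z\},\\
\pD p{\ge c}&=\{K\in\DX\mid \tD K\in\pD{p^*}{\le-c}\}.
\end{align*}

\begin{theorem}\label{th:class}
The map $p\mapsto(\pD p{\le c},\pD p{\ge c})_{c\in\R}$ is a bijection from the
set of perversities to the set of bounded local t-structures on $\DX$. The
functor $\tD$ exchanges the t-structures of $p$ and $p^*$.
\end{theorem}

The proof takes the next three lemmas. For any function $p$, axioms (a) and
(b) are clear, as is the last assertion. Proposition~\ref{prop:key} gives
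\begin{equation}\label{eq:orth}
\inf\rhom(K,L)\ge b-a\qquad(K\in\pD p{\le a},\ L\in\pD p{\ge b}),
\end{equation}
which implies axiom (c). We turn to axiom (d), first for integer-valued
perversities.

\begin{lemma}\label{lem:glue}
Let $q$ be a $\Z$-valued perversity. Put
\[
\U=\{K\mid s_z(K)\le q(z)\text{ for all }z\},\qquad
\V=\{K\mid s_z(\tD K)<q^*(z)\text{ for all }z\}.
\]
Then $\DX=\U*\V$.
\end{lemma}

\begin{proof}
We argue by induction on $d=\dim\Supp K$, the case $K=0$ being trivial.
Choose an adapted triangulation. Its $d$-skeleton $Z$ contains $\Supp K$.

\smallskip\noindent
(i) Let $\sigma$ be a $d$-simplex, let $M$ be the stalk of $K$ on $\sigma$,
and let $\xi\in\wt\sigma$ have dimension $d$. Proposition~\ref{prop:trunc},
applied to $q(\xi,\cdot)$, gives a triangle $M'\to M\to M''\tone$ such that
\begin{equation}\label{eq:near}
s_\fp(M')\le q(\eta,\fp),\qquad s_\fp(M''^\vee[d])<q^*(\eta,\fp)
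\qquad\text{for all }\fp
\end{equation}
when $\eta=\xi$. The sets $\{q\ge i\}$ and $\{q^*>i\}$ are open, and the
supports of the cohomologies of $M'$ and $M''^\vee$ are quasi-compact. So
there is an $S\in\xi$, contained in $\sigma$, such that \eqref{eq:near} holds
for all $\eta\in\wt S$. By \eqref{eq:costalk}, any $d$-simplex $\tau\subset S$
of any triangulation satisfies $M'_\tau\in\U$ and $M''_{\bar\tau}\in\V$.

\smallskip\noindent
(ii) The points of dimension $d$ in $\wt\sigma$ form a compact set. Hence
finitely many of the sets $S$ cover $\sigma$ up to a subset of dimension
$<d$. Make such a choice for each $\sigma$, and take a new triangulation
compatible with the old simplices and the chosen sets.

Let $W$ be the union of the new $d$-simplices contained in $Z$. It is open in
$Z$, and $\dim(Z\setminus W)<d$. Each of these simplices lies in a chosen $S$,
so it carries a triangle as in (i). Together they give a triangle
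\[
K'\to K|_W\to K''\tone.
\]

The complexes $K'$ and $K''$ are bounded. This is clear if $X$ is compact.
Otherwise $\delta$ is bounded. Since $q$ and $q^*$ are bounded below by (P1)
and (P2), they are then bounded. Now \eqref{eq:near}, biduality and
\eqref{eq:amp} bound $\sup M'$ from above and $\inf M''$ from below,
uniformly. The other two bounds follow from the boundedness of $K$.

\smallskip\noindent
(iii) Let $j\colon W\to X$ be the inclusion. The complexes $j_!K'$ and
$\mathrm Rj_*K''$ are locally finite direct sums of the $M'_\tau$ and the
$M''_{\bar\tau}$, respectively. So $j_!K'\in\U$ and $\mathrm Rj_*K''\in\V$.

Let $K_1$ be the cone of $j_!K'\to K$. It is supported in $Z$, and
$K_1|_W\simeq K''$. Hence the fibre $K_2$ of $K_1\to\mathrm Rj_*K''$ is
supported in $Z\setminus W$. We have $K\in\U*\{K_2\}*\V$. The induction
hypothesis applies to $K_2$, and $\U$ and $\V$ are stable under extensions.
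\end{proof}

\begin{lemma}\label{lem:exist}
A perversity $p$ defines a bounded local t-structure, which determines $p$.
\end{lemma}

\begin{proof}
By (P1), $p$ attains its minimum on every non-empty quasi-compact set. By
(P2), it therefore attains its minimum on each non-empty $|H^iK|$. So for
$K\ne0$ the function $s_z(K)-p(z)$ has a maximum. The same is true for $p^*$.
This proves boundedness, and it shows that
\begin{align*}
\pD p{<c}&=\{K\mid s_z(K)<c+p(z)\text{ for all }z\},\\
\pD p{>c}&=\{K\mid s_z(\tD K)<-c+p^*(z)\text{ for all }z\}.
\end{align*}
The functions $\lfloor c+p\rfloor$ and $\lceil c+p\rceil-1$ are $\Z$-valued
perversities. For the first, the pair $(\U,\V)$ of Lemma~\ref{lem:glue} is
$(\pD p{\le c},\pD p{>c})$. For the second, it is
$(\pD p{<c},\pD p{\ge c})$. This proves axiom (d). Locality follows from
\eqref{eq:orth} and Lemma~\ref{lem:local}.

Any $z$ lies in a box $\wt S\times V(I)$, with $S$ a simplex, on which
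$p\ge p(z)$. Then
\begin{equation}\label{eq:test}
(A/I)_S\in\pD p{\le-p(z)}\qquad\text{and}\qquad s_z\bigl((A/I)_S\bigr)=0.
\end{equation}
Hence $p(z)$ is the maximum of $s_z(K)-c$ over all $c$ and all
$K\in\pD p{\le c}$.
\end{proof}

\begin{lemma}
Every bounded local t-structure $\T$ on $\DX$ is defined by a perversity.
\end{lemma}

\begin{proof}
Let $\T'$ be the dual t-structure, so that
$\T'^{\le c}=\tD(\T^{\ge-c})$. It is bounded, and it is local by
Lemma~\ref{lem:local}. Put
\[
p(z)=\sup\{s_z(K)-c\mid c\in\R,\ K\in\T^{\le c}\},
\]
and define $p'$ from $\T'$ in the same way. Taking $K=A_X$, we see that $p$
and $p'$ are bounded below. Lemma~\ref{lem:local} and
Proposition~\ref{prop:key} give $p+p'\le\delta$. In particular, $p$ and $p'$
are finite.

\smallskip\noindent
(i) We show that $p'=p^*$ and that (P1) holds. Fix $z=(\xi,\fp)$, and put
$d=\dim\xi$ and $c=p'(z)-\delta(z)$. Choose a closed set $S\in\xi$ of
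dimension $d$ and a finitely presented module $N$ with
$s_\fp(N^\vee)=\delta(\fp)$. Take a triangle
\[
E'\to N_S\to E''\tone\qquad\text{with }E'\in\T^{\le c},\ E''\in\T^{\ge b},\ b>c.
\]
We claim that $s_z(E')\ge0$.

Choose a triangulation adapted to these three objects. Let $\sigma\in\xi$ be
a simplex and $x\in\sigma$. Then $\sigma$ has dimension $d$ and is open in
$S$, so $i_\sigma^!N_S\to i_\sigma^{-1}N_S$ is an isomorphism. Thus we have a
triangle
\[
(i_\sigma^!E')_x\to N\to(i_\sigma^!E'')_x\tone
\]
whose first arrow factors through $E'_x$.

Suppose that $s_z(E')<0$. Then this arrow vanishes after localization at
$\fp$, and $N_\fp$ is a direct summand of $((i_\sigma^!E'')_x)_\fp$. By
\eqref{eq:costalk}, we get $s_z(\tD E'')\ge\delta(\fp)-d=\delta(z)$. Since
$\tD E''\in\T'^{\le-b}$, it follows that $p'(z)\ge\delta(z)+b>p'(z)$. This
contradiction proves the claim.

For all $w$ near $z$ we now have $s_w(E')\ge0$, and therefore
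\[
p(w)\ge-c=\delta(z)-p'(z)\ge p(z).
\]
Taking $w=z$ gives $p'=p^*$. We also see that $z$ is a point of local minimum
of $p$. By symmetry, the same holds for $p'$.

\smallskip\noindent
(ii) By construction, $\T^{\le c}\subset\pD p{\le c}$ and
$\T^{\ge c}\subset\pD p{\ge c}$. These inclusions are equalities by
\eqref{eq:orth} and \eqref{eq:max}.

\smallskip\noindent
(iii) Suppose that (P2) fails. Then $X$ is not compact, so $\delta$ is
bounded, and hence so is $p$. We can choose points $z_n=(\xi_n,\fp_n)$ with
pairwise distinct values $p(z_n)$, and a locally finite family of sets
$S_n\in\xi_n$. Passing to a subsequence, we may assume that $\delta(z_n)$ is
constant and that $p(z_n)$ is strictly monotone. Exchanging $\T$ and $\T'$ if
necessary, we may assume that $p(z_n)$ decreases to a limit $a$.

After shrinking $S_n$, choose $K_n=(A/I_n)_{S_n}$ as in \eqref{eq:test}. Then
$K_n\in\T^{<-a}$. The constructible sheaf $K=\bigoplus_nK_n$ is left
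orthogonal to $\T^{\ge-a}$, so $K\in\T^{\le b}$ for some $b<-a$. This gives
$0\le s_{z_n}(K)\le b+p(z_n)$ for all $n$, which is impossible because
$b+a<0$.
\end{proof}

Theorem~\ref{th:class} is now proved.

\begin{example}
Let $A=R$ be a field and $X=[0,1]$. The points of dimension $0$ in $\wt X$
are the points of $X$, and they are isolated. Put $p=-1$ on the points of
dimension $1$, and let $p|_X$ be an arbitrary function with values in
$[-1,0]$. Then $p$ is a perversity. So a local t-structure need not come from
a function of the dimension, nor from a function on the strata of a
stratification.
\end{example}

\section{Self-dual t-structure: existence and uniqueness}\label{sec:selfdual}

We no longer assume that a dualizing complex is given. A duality $\tE$ has
\emph{finite amplitude at} $\fp$ if there is an integer $k$ such that
$H^i(\tE F)_\fp=0$ for all $i>k$ and all constructible sheaves $F$.

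Fix $x\in X$. The functor $M\mapsto M_{\{x\}}$ identifies $\DA$ with the
subcategory of objects supported at $x$. So $\tE$ induces an $A$-linear
anti-equivalence $\tE_x$ of $\DA$. With $R_x=\tE_x^{-1}(A)$, we have
$A$-linear isomorphisms
\begin{equation}\label{eq:rep}
H^i(\tE_xM)\simeq\Hom(M,R_x[i])\qquad(M\in\DA).
\end{equation}

\begin{prop}\label{prop:duality}
Let $\tE$ be a duality of $\DX$. Assume that $A$ is Noetherian, or that $X$
is not compact, or that $\tE$ has finite amplitude at every prime. Then $A$
has a dualizing complex satisfying \eqref{eq:hyp}.

In particular, for $A$ Noetherian, $\DX$ has a duality if and only if $A$ has
a dualizing complex satisfying \eqref{eq:hyp}.
\end{prop}

\begin{proof}
By \eqref{eq:rep}, each $R_x$ satisfies Definition~\ref{def:dualizing}~(i).
If $X$ is compact, condition (ii) follows from Remark~\ref{rem:noeth} or from
the assumption on the amplitude.

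If $X$ is not compact, choose an infinite closed discrete subset $\{x_n\}$.
We claim that the function $\delta$ of some $R_{x_n}$ is bounded. If not,
there are finitely presented modules $N_n$ with $\sup\tE_{x_n}N_n>n$. Then
$\tE\bigl(\bigoplus_n(N_n)_{\{x_n\}}\bigr)$ is unbounded, which is absurd.

The converse in the last assertion is provided by $\tD$.
\end{proof}

We keep the assumptions of this proposition. Fix a dualizing complex $R$
satisfying \eqref{eq:hyp}, and let $\tD$ be its Verdier dual. Then
$\Phi=\tD\circ\tE$ is an $A$-linear auto-equivalence which preserves
supports, and $\tE\simeq\tD\circ\Phi$.

\begin{lemma}\label{lem:shift}
There is a locally constant function $m\colon X_A\to\Z$ with finitely many
values such that $s_z(\Phi K)=s_z(K)+m(z)$ for all $K$ and $z$.
\end{lemma}

\begin{proof}
For $x\in X$, the functor $\Phi$ induces the auto-equivalence
$\Phi_x=(\tE_x(-))^\vee$ of $\DA$. Since $K\mapsto K_x$ is left adjoint to
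$M\mapsto M_{\{x\}}$, we have $(\Phi K)_x\simeq\Phi_x(K_x)$. With
$P=\Phi_x^{-1}(A)$, we have
\[
H^i(\Phi_xM)\simeq\Hom(P,M[i]),\qquad \RHom(P,P)\simeq A.
\]

Let $N$ be a finitely presented module. By \eqref{eq:rep}, we have
$\inf\tE_xN\ge\inf R_x$. So \eqref{eq:amp} gives
\[
\Ext^i(P,N)_\fp=0\qquad\text{for }i>\delta(\fp)-\inf R_x.
\]
Taking for $N$ a high syzygy of $P$, we conclude that $P_\fp$ is perfect.
Since $\RHom(P,P)_\fp\simeq A_\fp$, the cohomology of $P\ltens k(\fp)$ is
one-dimensional over the residue field $k(\fp)$. Thus $P_\fp\simeq A_\fp[m]$
for an integer $m=m(x,\fp)$, and
\[
H^i\bigl((\Phi K)_x\bigr)_\fp\simeq H^{i-m}(K_x)_\fp\qquad\text{for all }K.
\]

In particular, $((\Phi A_X)_x)_\fp$ has cohomology in the single degree
$m(x,\fp)$. So the function $m(z)=s_z(\Phi A_X)$ satisfies the required
formula. Its level sets are the open sets $|H^i\Phi A_X|$, and only finitely
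many of them are non-empty.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $p=(\delta-m)/2$, so that $p^*=(\delta+m)/2=p+m$. By
Lemma~\ref{lem:shift} and \eqref{eq:hyp}, $p$ is a perversity. By
Theorem~\ref{th:class}, it defines a bounded local t-structure. This
t-structure is self-dual, because
\[
\tE(\pD p{\le c})=\tD(\pD{p+m}{\le c})=\pD p{\ge-c}.
\]
Proposition~\ref{prop:key} and Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:quad}
\inf\rhom(K,\tE K)=2\inf_z\bigl(p(z)-s_z(K)\bigr).
\end{equation}
Hence $\pD p{\le c}$ is given by the formula in the statement.

Now let $\T$ be any local t-structure which is self-dual with respect to
$\tE$; we do not assume that it is bounded. If $K\in\T^{\le c}$, then
$\tE K\in\T^{\ge-c}$, and so $\inf\rhom(K,\tE K)\ge-2c$ by
Lemma~\ref{lem:local}. Thus \eqref{eq:quad} gives
$\T^{\le c}\subset\pD p{\le c}$ for all $c$. Applying $\tE$, we obtain
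$\T^{\ge c}\subset\pD p{\ge c}$. The two t-structures coincide by
\eqref{eq:max}.
\end{proof}

\begin{remark}
For $\tE=\tD$ we have $p=\delta/2$, and we denote the t-structure by
$(\pD{1/2}{\le c},\pD{1/2}{\ge c})$. If $A$ is Noetherian regular and $R=A$,
then $K\in\pD{1/2}{\le c}$ means that
\[
\dim\sigma-\operatorname{codim}\Supp H^i(K_x)\le2(c-i)
\]
for all $i$, all simplices $\sigma$ of an adapted triangulation, and
$x\in\sigma$. This is the t-structure of \cite[Theorem 5.5]{K15}.

Uniqueness requires that $\tE$ preserve supports. Indeed, let $A=R$ be a
field, let $X$ consist of two points, and compose $\tD$ with their
transposition. Then the perversity $(t,-t)$ is self-dual for every $t\in\R$.
\end{remark}

\begin{example}\label{ex:nonlocal}
Uniqueness also requires locality. Let $A=R=k$ be a field and $X=\R$. Every
object of $\DX$ is a locally finite direct sum of objects $k_I[-i]$, where
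$I$ is an interval \cite{KS18}. Put
\[
\phi(I)=\begin{cases}
0&\text{if $I$ is a point,}\\
1/4&\text{if $I$ is compact and not a point,}\\
3/4&\text{if $I$ is bounded and open,}\\
1/2&\text{otherwise.}
\end{cases}
\]
Let $\T^{\le c}$ and $\T^{\ge c}$ consist of the sums whose terms satisfy
$i+\phi(I)\le c$ and $i+\phi(I)\ge c$, respectively.

If $I$ is not a point, then $\tD k_I\simeq k_{I'}[1]$, where $I'$ is obtained
by exchanging open and closed finite ends, and $\phi(I')=1-\phi(I)$. So $\tD$
exchanges $\T^{\le c}$ and $\T^{\ge-c}$.

Axioms (a), (b) and (d) are clear. Axiom (c) reduces to the vanishing of
$\Hom(k_I,k_J)$ for $\phi(I)<\phi(J)$. If $I$ is compact, this holds because
$k_J$ has no non-zero section supported in $I$. Otherwise $J$ is bounded and
open, and we reduce to the first case by duality. Thus $\T$ is a self-dual
t-structure, and it differs from $(\pD{1/2}{\le c},\pD{1/2}{\ge c})$.
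\end{example}

\section{Microlocal estimates: real case}\label{sec:micro}

Let $X$ be a real analytic manifold of dimension $n$, and let $R$ be a
dualizing complex satisfying \eqref{eq:hyp}. Let $K\in\DX$. Fix a subanalytic
Whitney stratification with connected strata on which the cohomologies of $K$
are locally constant. Put
\begin{align*}
\deg M&=\sup_\fp\bigl(s_\fp(M)-\delta(\fp)/2\bigr)\qquad(M\in\DA),\\
\deg K&=\sup_{S,\;x\in S}\bigl(\deg K_x+\dim S/2\bigr),
\end{align*}
where $S$ runs over the strata. Then $K\in\pD{1/2}{\le c}$ if and only if
$\deg K\le c$. We have $\deg M[-i]=\deg M+i$, and the degree of an extension
is at most the larger of the degrees of its two ends.

\subsection{Morse modules}
A covector $\theta\in T_S^*X$ at a point $x$ is \emph{non-degenerate} if it
does not lie in the closure of $T^*_{S'}X$ for any stratum $S'\ne S$. Such
covectors are dense in $T^*_SX$. In local coordinates centred at $x$, let $f$
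be the linear function with $df=\theta$, and let $N$ be a linear subspace
complementary to $T_xS$. The Morse module of $K$ at $\theta$ is
\[
\mu_\theta K=\bigl(\rsect_{\{f\ge0\}}(K|_N)\bigr)_x.
\]
It vanishes if $\theta$ is outside the microsupport of $K$. Otherwise it is,
up to a shift, the type of $K$ at $\theta$ \cite[\S 7.5]{KS90}. We put
\[
\deg_\mu K=\sup_{S,\;\theta}\bigl(\deg\mu_\theta K+\dim S/2\bigr),
\]
where $\theta$ runs over the non-degenerate covectors in $T^*_SX$.

We use two results of stratified Morse theory, valid over any coefficient
ring; see \cite[Part I]{GM88} and \cite[Chapter 5]{Sc03}.
\begin{enumerate}[{\rm(M1)}]
\item Let $0<\eta\ll\varepsilon\ll1$. Put $H=N\cap\{f=-\eta\}$, and let
$\ell$ be the intersection of $H$ with the closed ball of radius
$\varepsilon$ about $x$. Then $\partial\ell$ is transversal to the strata,
and so is $H$ along $\ell$. There is a distinguished triangle
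\[
\mu_\theta K\to K_x\to\rsect(\ell;K)\tone.
\]
For $S$ open, $\ell$ is empty.
\item Let $H$ be a submanifold transversal to the strata. Stratified Morse
functions are dense among the smooth functions on $H$. Let $g$ be such a
function, and let $t$ be a regular value with $\{g\le t\}$ compact. Then
$\rsect(\{g\le t\};K)$ is an iterated extension of objects
$(\mu_{\theta'}K)[-\lambda]$, one for each critical point $y$ in
$\{g\le t\}$. Here $\theta'$ is a non-degenerate conormal at $y$ to the
stratum $S'\ni y$, and $\lambda$ is the Morse index of $g|_{S'\cap H}$ at $y$.
\end{enumerate}

\begin{remark}
Suppose that $X$ and the strata are complex. Then $\deg_\mu K=\deg K$.
Indeed, $\mu_\theta$ commutes with localization by (M1). For each $\fp$, the
microlocal characterization of the middle perversity \cite[\S 10.3]{KS90},
applied to the weakly constructible complex of abelian groups underlying
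$K\otimes A_\fp$, gives
\[
\sup_{S,x}\bigl(s_\fp(K_x)+\dim_\C S\bigr)
=\sup_{S,\theta}\bigl(s_\fp(\mu_\theta K)+\dim_\C S\bigr).
\]
It remains to subtract $\delta(\fp)/2$ and take the supremum over $\fp$. For
regular $A$, this is the characterization of $\pD{1/2}{\le c}$ in
\cite[Theorem 6.2]{K15}.
\end{remark}

\subsection{The optimal bounds}

\begin{theorem}\label{th:micro}
For every $K\in\DX$ we have
\[
\deg K-\tfrac12\max(n-3,0)\le\deg_\mu K\le\deg K+\tfrac n2.
\]
On $X=\R^n$, each inequality is an equality for some $K\ne0$. In particular,
the condition $\deg_\mu K\le c$ implies $K\in\pD{1/2}{\le c}$ for all $K$ and
$c$ on $\R^n$ if and only if $n\le3$.
\end{theorem}

\begin{proof}
Let $S$ be a stratum of dimension $s$, and let $\theta\in T^*_SX$ be
non-degenerate. We use the notation of (M1). If a stratum $S'$ of dimension
$s'$ meets $\ell$, then $\dim(S'\cap H)=s'-s-1$ near $\ell$.

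\smallskip\noindent
(i) Put $c=\deg K$. Triangulate $\ell$ compatibly with the strata. Then
$\rsect(\ell;K)$ is an iterated extension of objects $K_y[-\dim\tau]$, where
$\tau\subset S'\cap\ell$ is a simplex and $y\in\tau$. Each of them has degree
at most
\[
c-s'/2+(s'-s-1)\le c+n/2-s-1.
\]
Since $\deg K_x\le c-s/2$, (M1) gives
$\deg\mu_\theta K+s/2\le c+(n-s)/2$. This proves the second inequality.

\smallskip\noindent
(ii) Put $c=\deg_\mu K$. By (M1), it suffices to show that
\begin{equation}\label{eq:link}
\deg\rsect(\ell;K)\le c-s/2+\tfrac12\max(n-s-3,0).
\end{equation}
The set $\ell$ is a round ball in the affine space $H$. The squared distance
from its centre has no stratified critical point near $\partial\ell$. A small
perturbation in the interior of $\ell$ makes it a stratified Morse function
$g$ which still has positive definite Hessian and has $\ell$ as a sublevel
set. We apply (M2) to $g$.

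A critical point on an open stratum has index $0$. It contributes an object
of degree at most $c-n/2\le c-s/2$. A critical point on a stratum of
dimension $s'\le n-1$ has index at most $s'-s-1$. It contributes an object of
degree at most
\[
c-s'/2+(s'-s-1)\le c-s/2+(n-s-3)/2.
\]
This proves \eqref{eq:link}, and hence the first inequality.

\smallskip\noindent
(iii) Let $X=\R^n$ and $0\ne M\in\DA$. First take $K=M_U$, where $U$ is the
open positive orthant, and stratify by the signs of the coordinates. Then
$\deg K=\deg M+n/2$. For $\theta=-\sum_i dx_i$ at the origin, $U\cap\ell$ is
an open simplex of dimension $n-1$. So (M1) gives $\mu_\theta K\simeq M[-n]$,
and the second inequality is an equality.

For $n\le3$, the complex $M_X$ gives equality in the first inequality. For
$n\ge4$, consider the proper map
\[
\pi\colon S^{n-2}\times\R\to\R^{n-1}\times\R,\qquad \pi(u,t)=(t^2u,t),
\]
and put $K=\mathrm R\pi_*(M_{S^{n-2}\times\R})$. The image of $\pi$ is
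$Z=\{(y,t)\mid |y|=t^2\}$, and $\pi$ is an embedding where $t\ne0$. As strata
we take the origin and the components of $Z\setminus\{0\}$ and of
$X\setminus Z$. Since $K_0\simeq M\oplus M[-(n-2)]$, we have
$\deg K=\deg M+n-2$.

The Morse modules are $0$ on the open strata and $M$ along
$Z\setminus\{0\}$. The conormals to $Z\setminus\{0\}$ are the multiples of
$\langle u,dy\rangle-2t\,dt$. Hence a covector $\langle v,dy\rangle+a\,dt$ at
the origin is non-degenerate exactly when $a\ne0$. In that case
$f\circ\pi=t^2\langle v,u\rangle+at$ has no critical point on
$\pi^{-1}(0)$, and the Morse module vanishes by proper base change. Therefore
\[
\deg_\mu K=\deg M+(n-1)/2=\deg K-(n-3)/2.\qedhere
\]
\end{proof}

\begin{example}
The Morse modules do not determine $\deg K$, so that estimates of this kind
cannot be replaced with an exact criterion. Let $0\ne M\in\DA$, stratify
$X=\R$ by the origin and the two open half-lines, and put
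\[
K_1=M_{\R\setminus\{0\}},\qquad K_2=M_\R\oplus M_{\{0\}}[-1].
\]
Both complexes have Morse module $M$ on the half-lines and $M[-1]$ at the two
covectors $\pm dx$ over the origin. However, $\deg K_1=\deg M+1/2$, whereas
$\deg K_2=\deg M+1$. Pulling back by the projection $\R^n\to\R$ gives an
example in every positive dimension.
\end{example}

\end{document}
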